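\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\FF{{\cal F}}
\def\eps{\varepsilon}
\def\tail{\overline{\Pi}}

\title{\Large\bf Convexity of scale functions and de Finetti's\\ control problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou, Rivero and Song proved that if a spectrally negative L\'evy process has a log convex L\'evy density, then its $q$-scale function is convex beyond the last point $a^*$ at which its derivative is minimal, and the barrier strategy at $a^*$ solves de Finetti's dividend problem. Loeffen and Renaud extended this to log convex L\'evy tails. We derive both results directly from the two-sided exit formula. Convexity follows from a maximum principle. Optimality follows by counting dividends in units of $\eps$ and applying optional stopping. The proof uses no Wiener--Hopf factorization, no renewal or Volterra equation and no It\^o formula. It needs only that $q$ plus the L\'evy tail be log convex.
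\end{abstract}

\section{Introduction}

Over the last two decades, scale functions have become the standard tool for dividend problems driven by spectrally negative L\'evy processes (see \cite{APP07, APP15, KRS, Loe, LR, MR}). A central result is that log convexity of the jump law forces a barrier strategy to be optimal. In this paper we prove that result by elementary means. We first fix notation and recall the problem and its history.

Let $X=(X_t:t\ge0)$ be a spectrally negative L\'evy process whose paths are not monotone, with Laplace exponent
$$
\psi(\theta)=\gamma\theta+\frac12\sigma^2\theta^2+\int_{(0,\infty)}\bigl(e^{-\theta y}-1+\theta y1_{\{y<1\}}\bigr)\Pi(dy).
$$
Thus $\Pi$ records the sizes of the downward jumps, and we put $\tail(y)=\Pi(y,\infty)$. We write $\P_x$ for the law of $X$ started at $x$, and $(\FF_t)$ for its filtration, augmented in the usual way. For $q\ge0$, let $\Phi(q)$ be the largest root of $\psi(\theta)=q$.

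The \emph{$q$-scale function} $W=W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{LT}
\int_0^\infty e^{-\theta x}W(x)\,dx=\frac1{\psi(\theta)-q},\qquad \theta>\Phi(q).
\end{equation}
Let $\tau_c^+=\inf\{t\ge0:X_t>c\}$ and $\tau_s^-=\inf\{t\ge0:X_t<s\}$. The two-sided exit formula \cite[Theorem 8.1]{Kyp} states that for $s<c$ and $x\le c$,
\begin{equation}\label{exit}
\E_x\bigl[e^{-q\tau_c^+};\,\tau_c^+<\tau_s^-\bigr]=\frac{W(x-s)}{W(c-s)}.
\end{equation}
Take $s=0$ and apply the strong Markov property at a stopping time $S$. This gives
\begin{equation}\label{harm}
\E_x\bigl[e^{-qS}W(X_S)\bigr]=W(x)\qquad\text{whenever } S\le\tau_0^-\wedge\tau_c^+ .
\end{equation}
Beyond this, the main proof needs only three textbook facts about $X$ \cite{Be}. They are the compensation formula for its jumps, the finiteness of its exit times from bounded intervals, and the fact that it spends zero Lebesgue time at any fixed level.

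In de Finetti's problem \cite{DeF}, $X$ is the capital of a company and $q>0$ is a discount rate. A \emph{strategy} is an adapted, left-continuous, non-decreasing process $L$ with $L_0=0$, representing cumulative dividends. It leaves the reserve $U=X-L$, and ruin occurs at $\rho=\inf\{t>0:U_t<0\}$. The strategy is \emph{admissible} if $L_{t+}-L_t\le\max\{U_t,0\}$ for all $t\le\rho$. The task is to find an admissible strategy attaining
\begin{equation}\label{problem}
v^*(x)=\sup_L v_L(x),\qquad v_L(x)=\E_x\int_{[0,\rho]}e^{-qt}\,dL_t,\qquad x\ge0.
\end{equation}
The \emph{barrier strategy} at $a\ge0$ is given by $L_t=(\sup_{u\le t}X_u-a)^+$ for $t>0$. It is admissible, since its only possible lump sum is $(X_0-a)^+$ at time zero.

Gerber \cite{Ger} showed that a barrier is optimal in the Cram\'er--Lundberg model with exponential claims. Azcue and Muler \cite{AM} found a claim law for which no barrier is optimal. Avram, Palmowski and Pistorius \cite{APP07} expressed the value of a barrier in terms of $W$, which singles out the level
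$$
a^*=\sup\{a\ge0: W'(a)\le W'(x)\text{ for all }x\ge0\},\qquad W'(0):=W'(0+).
$$
Loeffen \cite{Loe} proved that the barrier at $a^*$ is optimal if $W$ is smooth enough and $W'$ is non-decreasing beyond $a^*$. He verified these conditions for completely monotone L\'evy densities. Kyprianou, Rivero and Song then obtained the following result \cite[Theorems 2.6 and 3.1]{KRS}. A function is \emph{log convex} if it is positive and its logarithm is convex.

\begin{thm}\label{krs}
Let $q>0$ and let $\Pi$ have a log convex density. Then $W$ and $W'$ are strictly convex on $(a^*,\infty)$, and the barrier strategy at $a^*$ is optimal for \eqref{problem}.
\end{thm}

Their proof of convexity combines the Wiener--Hopf factorization, the theory of special subordinators and Gripenberg's theorems on Volterra equations. Their proof of optimality studies the generator of $X$ and uses the Meyer--It\^o formula with local times, because $W$ is not known to be $C^2$.

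The closest later work is that of Loeffen and Renaud \cite[Theorems 1.1 and 1.2]{LR}; see also \cite[Theorem 3.5]{KKR}. They showed that if $\tail$ is log convex, then $W'$ is log convex and the barrier at $a^*$ is optimal. As we recall it, their argument also goes through renewal theory and an It\^o-type verification. Avram, Palmowski and Pistorius \cite{APP15} later dealt with the lack of smoothness by developing a theory of stochastic supersolutions.

We use none of these results. Our proof rests on two observations:
\begin{itemize}
\item $W(x+h)$ is a \emph{convex} function of $W(x)$, by a maximum principle. This gives the differentiability of $W$ and the log convexity of $W'$ together.
\item The value of the barrier strategy at $a^*$ is a \emph{concave} function of $W(x)$, so \eqref{harm} makes it superharmonic. Optional stopping then bounds the value of every other strategy.
\end{itemize}

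Several ideas have antecedents. The discrete prototype of our convexity theorem is the result of de Bruijn and Erd\H os \cite{dBE} on log convex renewal sequences. Monotonicity arguments based on a decreasing hazard rate are familiar from Brown \cite{Br}. Describing superharmonic functions through concavity in a harmonic scale is Dynkin's method for diffusions; see \cite{DK}. The particular comparison in Lemma \ref{super} is an integrated form of Loeffen's comparison between two barriers \cite{Loe}. Verification from a supermartingale property and a gradient bound appears in \cite{APP15}, where, as we recall, the dividend process is also approximated by step processes.

Section \ref{convex} establishes the shape of $W$. Section \ref{control} states the optimality theorem and comments on it, and Section \ref{proof} proves it. Some short computations for Section \ref{convex} are collected in the Appendix.

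\section{Convexity and Smoothness of Scale Functions}\label{convex}

Throughout this section $q\ge0$, and we assume that
\begin{equation}\label{K}
k(y):=q+\tail(y)\quad\text{is log convex on }(0,\infty).
\end{equation}
By H\"older's inequality, sums and integrals of log convex functions are log convex. Hence \eqref{K} holds when $\tail$ is log convex. In particular it holds when $\Pi$ has a log convex density $\pi$, since then $\tail(y)=\int_0^\infty\pi(y+u)\,du$. In general, \eqref{K} makes $k$ convex, so $\Pi$ has a density $\pi$, which we take to be the right derivative of $-k$.

\begin{thm}\label{shape}
Under \eqref{K}, $W\in C^1(0,\infty)$ and $W'$ is log convex on $(0,\infty)$.
\end{thm}

For $h>0$ and $\lambda,m\in\R$, consider the function
$$
f(z)=W(z+h)-\lambda W(z)-m,\qquad z\in\R,
$$
and put
$$
J_s(y)=\int_{-\infty}^s f(z)\,\pi(y-z)\,dz-qm,\qquad y>s\ge0.
$$
We need two lemmas, both proved in the Appendix. The first is \eqref{harm} rewritten with the compensation formula. The second is where log convexity enters.

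\begin{lemma}\label{mean}
Let $0\le s\le x\le c$ with $s<c$, and let $T=\tau_s^-\wedge\tau_c^+$. Then
\begin{equation}\label{mv}
f(x)=\E_x\bigl[e^{-qT}f(X_T);\,X_T\in\{s,c\}\bigr]+\E_x\int_0^Te^{-qt}J_s(X_t)\,dt .
\end{equation}
\end{lemma}

\begin{lemma}\label{mono}
If $f\ge0$ on $[0,s]$, then $J_s/k$ is non-increasing on $(s,\infty)$. Moreover, $J_0/k\le W(h)-m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{shape}]
Fix $h>0$ and define a continuous function $G$ by $G(W(x))=W(x+h)$, $x\ge0$. We claim that $G$ is convex.

Suppose not. Then on some compact interval starting at $W(0)$, the function $G$ differs from its greatest convex minorant. Take a maximal open interval on which they differ. The minorant is affine there, say $w\mapsto\lambda w+m$, and meets $G$ at both endpoints. With this choice of $\lambda$ and $m$, there are therefore $0\le a<c$ such that
$$
f\ge0\ \text{ on }[0,c],\qquad f(a)=f(c)=0,\qquad f>0\ \text{ on }(a,c).
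$$
Apply \eqref{mv} on $[a,c]$, starting from an interior point. The left side is positive and the first term on the right vanishes. Hence $J_a(b)>0$ for some $b\in(a,c]$.

Next choose $s\in[0,a]$ such that
$$
J_s(b)>0\qquad\text{and}\qquad W(a-s)>0.
$$
If $a>0$, any $s<a$ close enough to $a$ will do. If $a=0$, take $s=0$. Indeed, Lemma \ref{mono} and $f(0)=0$ give $0<W(h)-m=\lambda W(0)$, so $W(0)>0$.

By Lemma \ref{mono}, $J_s>0$ on all of $(s,b]$. Apply \eqref{mv} on $[s,b]$, now starting from $a$. Since $f(s),f(b)\ge0$,
$$
0=f(a)\ge\E_a\int_0^Te^{-qt}J_s(X_t)\,dt .
$$
But \eqref{exit} and $W(a-s)>0$ show that $X$ climbs from $a$ to $b$ before passing below $s$ with positive probability. Thus $\P_a(T>0)>0$, and the right side is strictly positive. This contradiction proves the claim.

Now let $D_n(x)=n\bigl(W(x+1/n)-W(x)\bigr)>0$. The ratio $D_n(x+h)/D_n(x)$ is the slope of the chord of $G$ over $[W(x),W(x+1/n)]$, so it is non-decreasing in $x$. In particular,
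$$
D_n(x+h)^2\le D_n(x)D_n(x+2h),\qquad x\ge0,\ h>0.
$$
Being continuous, $D_n$ is therefore log convex, and hence convex. Since $W$ is monotone, $D_n$ converges almost everywhere to a finite limit. Convex functions that converge on a dense subset of an open interval converge locally uniformly on it \cite[Theorem 10.8]{Roc}. So $D_n\to D$ locally uniformly on $(0,\infty)$, with $D$ continuous, and
$$
W(y)-W(x)=\lim_{n\to\infty}\int_x^yD_n(z)\,dz=\int_x^yD(z)\,dz,\qquad 0<x<y.
$$
Thus $W\in C^1(0,\infty)$ and $W'=D$. The limit satisfies $D(tx+(1-t)y)\le D(x)^tD(y)^{1-t}$ for $0<t<1$. If it vanished at one point it would vanish everywhere, which is impossible as $W$ is strictly increasing. So $W'$ is log convex.
\end{proof}

\begin{corollary}\label{astar}
Assume \eqref{K} and $\Phi(q)>0$; the latter is automatic if $q>0$. Then $a^*<\infty$ and $W'(a^*)=\min_{x\ge0}W'(x)\in(0,\infty)$. Both $W$ and $W'$ are strictly convex on $(a^*,\infty)$.
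\end{corollary}

\begin{proof}
The transform \eqref{LT} blows up as $\theta\downarrow\Phi(q)>0$, so $W'$ is unbounded at infinity. The convex function $\log W'$ therefore tends to $\infty$ at infinity, and it has a limit in $(-\infty,\infty]$ at zero. So it has a finite minimum on $[0,\infty)$ and a last minimizer $a^*$, beyond which it is strictly increasing. The exponential of a strictly increasing convex function is strictly increasing and strictly convex.
\end{proof}

This is all that the control problem requires. For completeness, the Appendix also deduces the remaining assertions of \cite[Theorem 2.6]{KRS}, which are not used below.

\begin{corollary}\label{rest}
Under the assumptions of Corollary \ref{astar}, $g(x)=e^{-\Phi(q)x}W(x)$ is concave on $(0,\infty)$ and $g'$ is convex. If $\sigma>0$, then $W\in C^2(0,\infty)$.
\end{corollary}

\section{De Finetti's control problem}\label{control}

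From now on $q>0$. The main theorem is as follows.

\begin{thm}\label{barrier}
If $q+\tail$ is log convex, then the barrier strategy at $a^*$ is optimal for \eqref{problem}. For $x\ge0$ we have $v^*(x)=v(x)$, where
$$
v(x)=\begin{cases}W(x)/W'(a^*),&x\le a^*,\\[2pt] x-a^*+W(a^*)/W'(a^*),&x>a^*.\end{cases}
$$
\end{thm}

Three remarks precede the proof.

\begin{enumerate}
\item Theorem \ref{barrier} and Corollary \ref{astar} contain Theorem \ref{krs}, as well as its extension to log convex tails in \cite{LR}. No assumption is made on the mean, the Gaussian coefficient or the path variation of $X$, and $a^*=0$ is allowed.

\item For a given $q$, the hypothesis is slightly weaker than log convexity of $\tail$, which rules out bounded jumps. For example, let $\pi(y)=Cy^{-1-\alpha}1_{\{y<1\}}$ with $0<\alpha<2$. Then
$$
k(y)=(C/\alpha)(y\wedge1)^{-\alpha}+(q-C/\alpha),
$$
which is log convex when $q\ge C/\alpha$.

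\item From Section \ref{convex}, the proof uses only that $W\in C^1(0,\infty)$ and that $W'$ has a positive finite minimum at $a^*$, after which it is non-decreasing. It therefore also yields Loeffen's criterion \cite{Loe} with no assumption on second derivatives.
\end{enumerate}

\section{Proof of Theorem \ref{barrier}}\label{proof}

The first lemma is known \cite{APP07}. We include a proof, which also covers $a^*=0$. It slices the range of the supremum, as Lehoczky \cite{Leh} did for diffusions.

\begin{lemma}\label{value}
The barrier strategy at $a=a^*$ has value $v(x)$ for every $x\ge0$.
\end{lemma}

\begin{proof}
From $x>a$ the strategy pays $x-a$ at once. From $x<a$ it pays nothing before $\tau_a^+$. By \eqref{exit} and the strong Markov property, it thus suffices to take $x=a$. Then $L$ is continuous with right inverse $l\mapsto\tau^+_{a+l}$, so the value is $\int_0^\infty p(l)\,dl$, where
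$$
p(l)=\E_a\bigl[e^{-q\tau^+_{a+l}};A\bigr],\qquad A=\{U\ge0\text{ on }[0,\tau^+_{a+l})\}.
$$
Put $\eps=l/n$, $t_0=0$ and $t_j=\tau^+_{a+j\eps}$ for $1\le j\le n$. Let $A_n$ be the event that $X\ge j\eps$ on $[t_j,t_{j+1})$ for each $0\le j<n$. On that interval $j\eps\le L\le(j+1)\eps$, so
$$
A\subset A_n\subset\{U\ge-\eps\text{ on }[0,\tau^+_{a+l})\}.
$$
Hence $1_{A_n}\to1_A$. Applying \eqref{exit} to each of the $n$ stages gives
$$
p(l)=\lim_{n\to\infty}\left(\frac{W(a)}{W(a+l/n)}\right)^n=e^{-lW'(a)/W(a)},
$$
read as $0$ if $W(a)=0$. The integral of $p$ is $W(a)/W'(a)=v(a)$.
\end{proof}

\begin{lemma}\label{super}
Under $\P_x$, $x\ge0$, the process $M_t=e^{-q(t\wedge\tau_0^-)}v(X_{t\wedge\tau_0^-})$ is a non-negative right-continuous supermartingale.
\end{lemma}

\begin{proof}
Let $b=x\vee a^*$ and $d=v-W/W'(b)$. On $(-\infty,a^*]$ the function $d$ is a non-negative multiple of $W$. On $(a^*,\infty)$ its derivative is $1-W'/W'(b)$, which is non-negative up to $b$ and non-positive afterwards. So $d$ attains its maximum $\beta\ge0$ at $b$. Also $d(x)=\beta$, because either $x=b$, or $b=a^*$ and $d=0$ on $[0,a^*]$. In other words,
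$$
v\le\frac{W}{W'(b)}+\beta\quad\text{on }\R,\qquad\text{with equality at }x.
$$
For $c>x$ and $S=t\wedge\tau_0^-\wedge\tau_c^+$, equation \eqref{harm} now gives
$$
\E_x\bigl[e^{-qS}v(X_S)\bigr]\le\frac{W(x)}{W'(b)}+\beta=v(x).
$$
Letting $c\to\infty$, Fatou's lemma yields $\E_xM_t\le v(x)$. This holds for all $x,t\ge0$, so $M$ is a supermartingale by the Markov property. It is right-continuous because $v$ is continuous on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}]
By Lemma \ref{value}, it remains to show that $v_L(x)\le v(x)$ for every admissible $L$. Let $\Lambda_t=L_{(t\wedge\rho)+}$ be the total paid up to and including time $t\wedge\rho$. Fix $\eps>0$ and define the stopping times
$$
T_0=0,\qquad T_n=\inf\{t\ge0:\Lambda_t>n\eps\},\quad n\ge1.
$$
The dividends between the cumulative amounts $n\eps$ and $(n+1)\eps$ are paid no earlier than $T_n$. Hence
\begin{equation}\label{round}
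v_L(x)\le\eps+\eps\sum_{n\ge1}\E_x\bigl[e^{-qT_n}\bigr].
\end{equation}

Suppose $n\ge1$ and $T_n<\infty$, so that $T_n\le\rho$. Then $X\ge\Lambda$ on $[0,T_n]$. At times $t<\rho$ this follows by taking right limits in $X\ge L$. If $T_n=\rho$, then $L_\rho\le n\eps<L_{\rho+}$, so a lump sum is paid at $\rho$, and admissibility gives $X_\rho\ge L_{\rho+}$. Consequently, for every $n\ge0$, on the event $\{T_{n+1}<\infty\}$,
\begin{equation}\label{solvent}
X\ge n\eps\ \text{ on }[T_n,T_{n+1}]\qquad\text{and}\qquad X_{T_{n+1}}\ge(n+1)\eps .
\end{equation}

Put $V_n=\E_x[e^{-qT_n}v(X_{T_n}-n\eps);\,T_n<\infty]\ge0$. On $\{T_n<\infty\}$, the strong Markov property allows us to apply Lemma \ref{super} to the process $X_{T_n+t}-n\eps$, in the filtration $(\FF_{T_n+t})$. By \eqref{solvent}, this process stays non-negative up to the stopping time $T_{n+1}-T_n$ whenever that time is finite. Optional stopping gives the first inequality in
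$$
V_n\ge\E_x\bigl[e^{-qT_{n+1}}v(X_{T_{n+1}}-n\eps);\,T_{n+1}<\infty\bigr]\ge V_{n+1}+\eps\,\E_x\bigl[e^{-qT_{n+1}}\bigr].
$$
The second follows from \eqref{solvent} and the fact that $v'\ge1$ on $(0,\infty)$, as $a^*$ minimizes $W'$. Summing over $n$ and using \eqref{round}, we get
$$
v_L(x)\le\eps+V_0=\eps+v(x).
$$
Now let $\eps\downarrow0$.
\end{proof}

\section*{Appendix: Proofs of Lemmas \ref{mean} and \ref{mono} and Corollary \ref{rest}}

\begin{proof}[Proof of Lemma \ref{mean}]
Apply \eqref{harm} to $X$ and to $X+h$, and use $1-e^{-qT}=q\int_0^Te^{-qt}dt$. This gives
$$
f(x)=\E_x\bigl[e^{-qT}f(X_T)\bigr]-qm\,\E_x\int_0^Te^{-qt}\,dt .
$$
Either $X_T\in\{s,c\}$, or $X$ jumps below $s$ at time $T$. By the compensation formula,
$$
\E_x\bigl[e^{-qT}f(X_T);\,X_T<s\bigr]=\E_x\int_0^Te^{-qt}\int_{-\infty}^sf(z)\,\pi(X_t-z)\,dz\,dt .
$$
Both sides converge absolutely, since $f$ is bounded on $(-\infty,c]$. The times at which $X_t=s$ form a null set and may be ignored. The two displays together give \eqref{mv}.
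\end{proof}

\begin{proof}[Proof of Lemma \ref{mono}]
Let $W(du)$ be the Stieltjes measure of $W$, including any atom at zero. For $z<0$ we have $f(z)=-m+\int_{[0,h]}1_{\{u\le z+h\}}W(du)$. So by Fubini's theorem,
$$
\frac{J_s(y)}{k(y)}=-m+\int_{[0,h]}\left(1-\frac{k(y+h-u)}{k(y)}\right)W(du)+\int_0^sf(z)\,\frac{\pi(y-z)}{k(y-z)}\,\frac{k(y-z)}{k(y)}\,dz .
$$
Since $\log k$ is convex, the hazard rate $\pi/k\ge0$ is non-increasing, and $k(y+r)/k(y)$ is non-decreasing in $y$ for each $r\ge0$. Both integrands are therefore non-increasing in $y$. For $s=0$ the right side is at most $-m+W(h)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rest}]
Write $\Phi=\Phi(q)$. The function $w(x)=e^{-\Phi x}W'(x)$ is log convex. It is also non-increasing, since otherwise it would grow exponentially and \eqref{LT} would diverge for some $\theta>\Phi$. The function $g$ is non-decreasing, because for $x\le c$,
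$$
W(x)/W(c)\le\E_x\bigl[e^{-q\tau_c^+};\tau_c^+<\infty\bigr]=e^{-\Phi(c-x)}.
$$
Hence $g'=w-\Phi g$ is non-increasing. So $g$ is concave, and the same identity shows that $g'$ is convex.

Now let $\sigma>0$. The function $N(y)=\int_y^\infty e^{-\Phi z}k(z)\,dz$ is continuous on $(0,\infty)$ and integrable. Fubini's theorem and $\psi(\Phi)=q$ give
$$
\frac{\psi(\theta+\Phi)-q}{\theta+\Phi}=\theta\left(\frac{\sigma^2}2+\int_0^\infty e^{-\theta y}N(y)\,dy\right),\qquad\theta>0.
$$
By \eqref{LT}, the left side is the reciprocal of the Laplace transform of $e^{-\Phi x}W(dx)$. Hence $W(0)=0$ and $\frac{\sigma^2}2w+N*w=1$. The convex function $w$ is thus bounded, and so absolutely continuous up to zero. Differentiating,
$$
\frac{\sigma^2}2w'=-w(0+)N-N*w'\quad\text{almost everywhere.}
$$
The right side is continuous on $(0,\infty)$, because $N$ and $w'$ are integrable near zero and locally bounded away from it. Therefore $w\in C^1(0,\infty)$.
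\end{proof}

\end{document}
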